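\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Stochastic duality of ASEP with two particle types via a two--site identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Kuan's duality theorems for the asymmetric simple exclusion processes of types $A_2$ and $C_2$. Up to conserved factors, the duality functions all come from one formula: an indicator times a product of jump rate ratios over pairs of sites. This formula reduces duality to an identity on two sites, which is proved in three cases. No quantum group, ground state, induction or matrix computation is needed. One of the $C_2$ formulas is false as printed in the original preprint; we show this and prove the corrected formula.
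\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), particles perform biased nearest--neighbor walks on a line and never share a site. Sch\"utz \cite{S} showed that ASEP is self--dual, so that certain observables of a system with many particles can be computed from a system with few.

Kuan \cite{K} proved duality for two processes with two particle types. Type $A_2$ ASEP is ASEP with second--class particles. In type $C_2$ ASEP, two particles exchange places with a different asymmetry than a particle and a hole. His proof follows the scheme of \cite{CGRS}. It takes a central element of $\mathcal{U}_q(\mathfrak{gl}_3)$ or $\mathcal{U}_q(\mathfrak{sp}_4)$, conjugates the resulting Hamiltonian by a ground state, and computes the matrix entries of a product of $q$--exponentials. The $C_2$ case also requires a limit to remove states with negative rates.

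The $A_2$ case has been treated several times. Belitsky and Sch\"utz \cite{BS} found a similar duality independently. There are extensions to any number of species in \cite{BS2,K2}, and further derivations from vertex models \cite{K3} and from Schur--Weyl duality \cite{K4}. All of these use a quantum group symmetry. We know of no second proof of the $C_2$ self--duality.

This paper proves both duality theorems of \cite{K} from the definition of the generator. The idea is to write the duality function as
$$
\prod_{i} 1_{\{\xi_i\preceq \eta_i\}}\prod_{i<j} w(\xi_i,\eta_j),
$$
where $\preceq$ is a partial order on the states of a site and $w$ is read off from the jump rates. In this form, it is evident that a jump across a bond only affects the factors belonging to that bond. The two processes differ in the choice of $\preceq$ and $w$, and the argument is the same for both.

Checking duality on the generator is an old method. It was carried out for single--species ASEP in \cite{BCS}, and \cite{Lin} gives a direct proof for the stochastic six vertex model. Duality bond by bond is the ``local duality'' of \cite{CdGW}. The closest argument to ours is in \cite{BBK}, which treats a different process, type $D$ ASEP, by induction on the number of sites and a multiplication of $16\times 16$ matrices. Products over pairs of sites are also familiar from reversible measures \cite{BS2,K2}. What is added here is a single formula covering both processes, and a two--site proof that only compares the relative order of four letters.

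Section \ref{Overview} defines the processes and states the results. Section \ref{TwoSite} contains the main argument. Sections \ref{C2} and \ref{A2} match the general formula with the functions of types $C_2$ and $A_2$. The construction of the generators from central elements in \cite{K} is neither used nor reproved.

\section{Overview}\label{Overview}

\subsection{Description}

Let $\mathcal{A}$ be a finite set of letters. A configuration is a word $\eta\in\mathcal{A}^L$, and $\eta^k$ denotes $\eta$ with the letters at sites $k$ and $k+1$ exchanged. An adjacent pair $xy$ becomes $yx$ at rate $c(x,y)$, and the boundaries are closed. The generator is therefore
$$
\mathcal{L}=\sum_{k=1}^{L-1}\mathcal{L}_k,\qquad \mathcal{L}_kf(\eta)=c(\eta_k,\eta_{k+1})\bigl(f(\eta^k)-f(\eta)\bigr).
$$
The values $c(x,x)$ play no role. For the processes of \cite{K}, take $\mathcal{A}=\{0,1,2\}$, where $0$ is a hole and $1,2$ are the particle types. For $q>0$ the rates are
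$$
\begin{array}{c|cccc}
 & c(0,1)=c(0,2) & c(1,0)=c(2,0) & c(2,1) & c(1,2)\\ \hline
\text{type } A_2 & 1 & q^{-2} & 1 & q^{-2}\\
\text{type } C_2 & 1 & q^{-2} & a & aq^{-4}
\end{array}
$$
In \cite{K}, $a=q^2(q^2+q^{-2})^2/(q^{-4}+q^6)$. Here $a$ can be any positive number.

\subsection{Duality results}

\begin{definition}
Markov processes $\eta(t)$ and $\xi(t)$ are dual with respect to a function $D$ if
$$
\mathbb{E}_\eta[D(\eta(t),\xi)]=\mathbb{E}_\xi[D(\eta,\xi(t))]
$$
for all initial states $\eta,\xi$ and all $t\geq0$. When both have the same generator, $D$ is called a self--duality function.
\end{definition}

Let $N_i^L(\eta)$ and $N_i^R(\eta)$ be the numbers of particles of $\eta$ strictly to the left and strictly to the right of site $i$. Let $\tilde N_i^L(\eta)$ and $\tilde N_i^R(\eta)$ count only the particles of type $1$. The next two statements are Theorems 2.2 and 2.3 of \cite{K}, the second with a correction explained below.

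\begin{theorem}\label{A2Thm}
Type $A_2$ ASEP has the self--duality function
$$
D(\eta,\xi)=\prod_{i:\,\xi_i=1}1_{\{\eta_i=1\}}\,q^{2\tilde N_i^R(\eta)+2i}\prod_{i:\,\xi_i=2}1_{\{\eta_i\neq0\}}\,q^{2N_i^R(\eta)+2i}.
$$
\end{theorem}

\begin{theorem}\label{C2Thm}
(1) Type $C_2$ ASEP has the self--duality function
\begin{multline*}
D(\eta,\xi)=\prod_{i=1}^L\Bigl(1_{\{\xi_i=\eta_i=0\}}+1_{\{\xi_i=\eta_i=2\}}\,q^{2(i-1)}+1_{\{\xi_i=\eta_i=1\}}\,q^{2(i-1+N_i^L(\eta)+N_i^L(\xi))}\\
+1_{\{\xi_i=2,\,\eta_i=1\}}\,q^{2(i-1+N_i^L(\eta)+2\tilde N_i^L(\xi)-N_i^L(\xi))}\Bigr).
\end{multline*}

(2) Type $C_2$ ASEP on $\{0,1,2\}^L$ is dual to its restriction to $\{0,1\}^L$, which is the usual ASEP, with respect to
$$
D(\eta,\xi)=\prod_{i:\,\xi_i=1}1_{\{\eta_i\neq0\}}\,q^{2N_i^R(\eta)+2i}.
$$
\end{theorem}

\noindent\textbf{Remark.} The function in (1) is the one reached in the last display of Section 4 of \cite{K}, with the factor $1$ for empty sites written out and the labels $1$ and $2$ exchanged. The exchange is needed to match the stated jump rates. The formula printed in Theorem 2.3(1) of \cite{K} lacks this exchange and also miscopies one exponent. Section \ref{Printed} shows that each discrepancy makes it false for $q\neq1$. These comments refer to the arXiv text; we have not compared the journal version.

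\subsection{Construction}\label{Construction}

Partition $\mathcal{A}$ into \emph{families}, and put a total order on each family. Write $[x]$ for the family of $x$, and write $x\preceq y$ if $x$ and $y$ are in the same family and $x$ is at most $y$. Choose positive functions $u$ and $s$ on ordered pairs of families, with $s$ symmetric, and set
\begin{equation}\label{rates}
w(x,y)=\begin{cases}1,& x\preceq y,\\ u([x],[y]),&\text{otherwise},\end{cases}
\qquad\qquad c(x,y)=s([x],[y])\,w(x,y).
\end{equation}
Both theorems above will be deduced from the following one.

\begin{theorem}\label{General}
The process with rates \eqref{rates} has the self--duality function
$$
K(\eta,\xi)=\prod_{i=1}^L1_{\{\xi_i\preceq\eta_i\}}\prod_{1\leq i<j\leq L}w(\xi_i,\eta_j).
$$
The same is true of $K$ multiplied by any function of the numbers of letters of each kind in $\xi$.
\end{theorem}

\section{Two--Site Identity}\label{TwoSite}

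For $L=2$, the function $K$ is
$$
d(xy,x'y')=1_{\{x'\preceq x,\ y'\preceq y\}}\,w(x',y).
$$

\begin{lemma}\label{Local}
For all letters $x,y,x',y'$,
$$
c(x,y)\bigl(d(yx,x'y')-d(xy,x'y')\bigr)=c(x',y')\bigl(d(xy,y'x')-d(xy,x'y')\bigr).
$$
\end{lemma}

\begin{proof}
Put $P=1_{\{x'\preceq x,\ y'\preceq y\}}$ and $Q=1_{\{x'\preceq y,\ y'\preceq x\}}$. The claim reads
\begin{equation}\label{PQ}
c(x,y)\bigl(Q\,w(x',x)-P\,w(x',y)\bigr)=c(x',y')\bigl(Q\,w(y',y)-P\,w(x',y)\bigr).
\end{equation}
Call two sets of letters $U,V$ \emph{separated} if they lie in two different families, or if they lie in one family with one set strictly below the other. By \eqref{rates}, $w$ and $c$ are then constant on $U\times V$, and also on $V\times U$.

\smallskip
\emph{Case $P=Q$.} If both are $0$, both sides vanish. If both are $1$, every $w$ displayed in \eqref{PQ} equals $1$, and again both sides vanish.

\smallskip
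\emph{Case $P=1$, $Q=0$.} The sets $\{x,x'\}$ and $\{y,y'\}$ are separated. Indeed, each lies in a single family, and if the two families coincide, then $Q=0$ forces
$$
y'\preceq y\prec x'\preceq x\qquad\text{or}\qquad x'\preceq x\prec y'\preceq y.
$$
Hence $c(x,y)=c(x',y')$, which gives \eqref{PQ}.

\smallskip
\emph{Case $P=0$, $Q=1$.} Exchanging $x$ and $y$ in the previous case shows that $\{y,x'\}$ and $\{x,y'\}$ are separated. Hence $w(x,y)=w(y',y)$ and $w(x',x)=w(x',y')$. Also $s([x],[y])=s([x'],[y'])$, since $s$ is symmetric. Multiplying these three equalities gives $c(x,y)w(x',x)=c(x',y')w(y',y)$, which is \eqref{PQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Fix $k$. The factors of $K$ that involve site $k$ or $k+1$ are
$$
d(\eta_k\eta_{k+1},\xi_k\xi_{k+1})\cdot\prod_{i<k}w(\xi_i,\eta_k)\,w(\xi_i,\eta_{k+1})\cdot\prod_{j>k+1}w(\xi_k,\eta_j)\,w(\xi_{k+1},\eta_j).
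$$
The two products are unchanged by $\eta\mapsto\eta^k$ and by $\xi\mapsto\xi^k$. So Lemma \ref{Local} shows that applying $\mathcal{L}_k$ to $K$ in the variable $\eta$ or in the variable $\xi$ gives the same result. Summing over $k$ yields the identity of finite matrices $\mathcal{L}K=K\mathcal{L}^{T}$. Therefore $e^{t\mathcal{L}}K=K(e^{t\mathcal{L}})^T$, which is self--duality. The last assertion holds because the dynamics conserves the number of letters of each kind.
\end{proof}

\section{Type $C_2$ ASEP}\label{C2}

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{C2Thm}(1)]
Take the two families $\{0\}$ and $\{2\prec1\}$. Let
$$
w(1,0)=w(2,0)=q^{-2},\qquad w(1,2)=q^{-4},
$$
with all other values of $w$ equal to $1$. Let $s=a$ within the family $\{1,2\}$, and $s=1$ otherwise. Then \eqref{rates} gives the type $C_2$ rates, so it suffices to compare $D$ with $K$.

Both functions vanish unless $\xi_i\preceq\eta_i$ for all $i$, so assume this. Then $\eta$ and $\xi$ have the same set $O$ of occupied sites, and $N_i^L(\eta)=N_i^L(\xi)$. Let $I\subseteq O$ be the set of sites where $\xi_i=1$, and put $n=|O|$, $m=|I|$. From the definitions, $D=q^{2A+4B}$ and $K=q^{-2A'-4B'}$, where
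\begin{align*}
A&=\sum_{i\in O}(i-1), & A'&=\#\{i<j:\ i\in O,\ j\notin O\},\\
B&=\sum_{i\in I}N_i^L(\xi)+\sum_{j:\ \xi_j=2,\ \eta_j=1}\tilde N_j^L(\xi), & B'&=\#\{i<j:\ i\in I,\ \xi_j=\eta_j=2\}.
\end{align*}
The sum $A+A'$ counts the pairs $(i,j)$ of distinct sites with $i\in O$, omitting those with $j>i$ and $j\in O$. The sum $B+B'$ counts the pairs of distinct sites with $i\in I$ and $j\in O$, omitting those with $j>i$ and $j\in I$. Thus
$$
A+A'=n(L-1)-\binom n2,\qquad B+B'=m(n-1)-\binom m2.
$$
So $D$ is $K$ times a function of $n$ and $m$, and Theorem \ref{General} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2Thm}(2)]
Let $\hat\eta$ be $\eta$ with every $2$ replaced by $1$. An exchange of two particles does not change $\hat\eta$, and both types exchange with holes at the same rates. So $\hat\eta(t)$, like $\xi(t)$, evolves as type $A_2$ ASEP with no particles of type $2$. Since $D(\eta,\xi)$ is the function of Theorem \ref{A2Thm} evaluated at $(\hat\eta,\xi)$, the claim follows from that theorem, which is proved independently in Section \ref{A2}.
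\end{proof}

\subsection{Necessity of the correction}\label{Printed}

This subsection is not used in the proofs. The function printed in Theorem 2.3(1) of \cite{K} is
\begin{multline*}
D_0(\eta,\xi)=\prod_{i=1}^L\Bigl(1_{\{\xi_i=\eta_i=1\}}\,q^{2(i-1)}+1_{\{\xi_i=\eta_i=2\}}\,q^{2(i-1+N_i^L(\eta)+N_i^L(\xi))}\\
+1_{\{\xi_i=1,\,\eta_i=2\}}\,q^{2(i-1+N_i^L(\eta)+2N_i^L(\xi)-\tilde N_i^L(\xi))}\Bigr).
\end{multline*}
Let $L=2$ and $q\neq1$. Self--duality would imply $\mathcal{L}D_0=D_0\mathcal{L}^T$. We test this on configurations without holes, so the convention for empty sites does not matter.

First, $\eta=22$ does not move, so the identity at $(\eta,\xi)=(22,12)$ requires $D_0(22,12)=D_0(22,21)$. These values are $q^6$ and $q^8$. The last exponent is therefore wrong, whatever positive rates are used.

Second, $D_0(12,21)=0$, so the identity at $(\eta,\xi)=(12,21)$ requires
$$
c(1,2)\,D_0(21,21)=c(2,1)\,D_0(12,12).
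$$
The two sides are $aq^{-2}$ and $aq^6$. Neither involves the last exponent, so repairing that exponent alone is not enough. After the labels are exchanged, both sides equal $aq^2$.

\section{Type $A_2$ ASEP}\label{A2}

\begin{proof}[Proof of Theorem \ref{A2Thm}]
Take the single family $\{0\prec2\prec1\}$, with $u=q^{-2}$ and $s=1$. Then \eqref{rates} gives the type $A_2$ rates. For any letter $x$ and site $i$,
$$
q^{2L}\prod_{j>i}w(x,\eta_j)=q^{2L-2\#\{j>i:\ \eta_j\prec x\}}=q^{2i+2\#\{j>i:\ \eta_j\succeq x\}}.
$$
The last count is $\tilde N_i^R(\eta)$ for $x=1$ and $N_i^R(\eta)$ for $x=2$. So at each site occupied in $\xi$, the factor of $D$ is
$$
q^{2L}\,1_{\{\xi_i\preceq\eta_i\}}\prod_{j>i}w(\xi_i,\eta_j).
$$
At a site with $\xi_i=0$, the indicator and all the weights $w(\xi_i,\eta_j)$ equal $1$. Hence $D=q^{2Ln}K$, where $n$ is the number of particles in $\xi$, and Theorem \ref{General} applies.
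\end{proof}

We remark that a single family of any size gives, by the same computation, the multi--species duality stated in \cite{K2,K4}. Moreover, since the proof treats each bond separately, the speeds $s$ may vary from bond to bond.

\end{document}
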